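# Indistinguishability and density recovery in planar nearest-neighbour graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unweighted nearest-neighbour graphs are a standard way of representing data, and they record neither positions nor distances. We study the problem, posed by von Luxburg and Alamgir, of recovering the sampling density from the directed $k$-nearest-neighbour graph of $n$ points. In the plane, the known guarantees require $k\gg\sqrt{n\log n}$. We show that, for $k=o(n)$, recovery at almost all vertices is possible if and only if $k\to\infty$. More precisely, (i) the graphs generated by the uniform density on the disc and by its image under a Möbius map of parameter $a$ are within total variation distance $Ck^6a$, uniformly in $n$; (ii) if $k\to\infty$, however slowly, one estimator recovers every smooth positive density on every bounded convex domain, up to the unavoidable constant factor. Both results rest on an integration by parts formula in which the points move while the graph stays fixed.

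**Keywords:** nearest-neighbour graphs, density estimation, ordinal data, conformal invariance, percolation

## 1. Introduction

Many learning methods replace a sample by its $k$-nearest-neighbour graph and discard the edge lengths. Every vertex then has out-degree $k$, whether it lies in a dense or a sparse region, and a small piece of the graph looks almost the same everywhere. It is therefore not clear that such methods still have access to the sampling density $p$.

Von Luxburg and Alamgir [13] posed the problem of estimating $p$ from the adjacency matrix. They proposed to read $\nabla\log p$ from local imbalances in edge counts and then to integrate. Their analysis needs $k$ to be a power of $n$, and leaves open the sparse graphs used in practice. Hashimoto, Sun and Jaakkola [7] proved consistency of a random-walk estimator under an equicontinuity hypothesis, for $k\gg\sqrt{n\log n}$ in the plane. They also observed good numerical performance at logarithmic and constant degree. The order $\sqrt{n\log n}$ appears again in the embedding results of [11] and [3]. Graph distances are informative at much smaller degree (see [2], and [6] for fixed-radius graphs), but they approximate the metric $\sqrt p\,|dx|$, whose isometry class does not change when $p$ is transported by a conformal map.

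We settle the planar problem by answering two questions.

- *Indistinguishability.* Can two different densities produce almost the same graph, however large the sample? They can, for every fixed $k$.
- *Recovery.* How fast must $k$ grow for the density to be estimable? Any divergence suffices, including rates far below the connectivity threshold.

The proofs go as follows. A Möbius map distorts each neighbourhood by a relative amount of order $n^{-1/2}$, so at fixed $k$ it alters about $\sqrt n$ edges. We correct it by moving each group of nearly tied points by a single similarity. The corrected motion preserves the graph, and its score is a sum of $n$ weakly dependent terms of size $n^{-1/2}$, which stays bounded. Deformations that respect hard constraints were introduced in Mermin–Wagner arguments by Richthammer [10]; see also [9]. Benjamini and Schramm [4] exploited a related insensitivity of Voronoi tessellations to conformal changes.

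For recovery, the signal is an edge imbalance, as in [13]: unreciprocated edges tend to point towards higher density. When $k$ grows slowly, this signal appears only after summation over a large part of the graph. The sum needs coordinates, and their errors are correlated with the edges being summed. We first estimate distances at all scales with nearly bounded error. We then smooth the edge flow one scale at a time, and use the Möbius deformation again to show that the resulting biases are summable. Atypical regions are handled through finitely dependent good cells and detours around bad clusters. This device is used for community recovery in [1] and [5], and we use it in the form given in [5].

Section 2 states the results and Section 3 treats indistinguishability. Sections 4 and 5 recover distances and the density, respectively. Two percolation estimates are proved in Appendices A and B.

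## 2. Model and main results

### 2.1 Sample and observations

Let $X_1,\dots,X_n$ be independent with density $p$ on $\Omega\subset\mathbb R^2=\mathbb C$. We assume:

**(A)** $\Omega$ is bounded, open and convex, and $p$ extends to a positive $C^2$ function on a neighbourhood of $\overline\Omega$.

The graph $G_n$ on $\{1,\dots,n\}$ has an edge $i\to j$ when $X_j$ is one of the $k=k_n$ other points closest to $X_i$. Only $G_n$ is observed. Dilations do not change it, so $p$ can be recovered at best up to a factor.

**Definition 2.1 (Density recovery).** Estimators $\hat p_i=\hat p_i(G_n)>0$ *recover* $p$ if, for every $\eta>0$,
$$\inf_{c>0}\ \frac1n\#\bigl\{i:\ |\log(c\,\hat p_i/p(X_i))|>\eta\bigr\}\longrightarrow0\quad\text{in probability}.$$

Exceptional vertices are allowed because the graph has small components when $k$ grows slowly.

### 2.2 Main results

For $0\le a\le1/2$, let
$$p_a(z)=\frac{(1-a^2)^2}{\pi|1-az|^4},\qquad |z|<1 .$$
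This is the image of the uniform density under $z\mapsto(z+a)/(1+az)$. Write $\mathbf P_a^{n,k}$ for the corresponding law of $G_n$.

**Theorem 2.2 (Indistinguishability).** There is an absolute constant $C$ such that, for all $1\le k<n$ and $0\le a\le 1/2$,
$$d_{\rm TV}(\mathbf P_a^{n,k},\mathbf P_0^{n,k})\le Ck^6a .$$

**Theorem 2.3 (Threshold for recovery).** Suppose that $k_n=o(n)$.

1. *[Bounded degree.]* If $k_n\not\to\infty$, there is $a>0$ such that no estimator recovers both $p_0$ and $p_a$.
2. *[Diverging degree.]* If $k_n\to\infty$, the estimator of Definition 5.4 recovers every density satisfying (A). It uses neither $\Omega$ nor bounds on $p$.

### 2.3 Conventions

Constants $C,c$ are absolute unless stated otherwise, and $\|\cdot\|_q$ is the $L^q$ norm. We refer to [8] for the Mecke formula and the Poisson Poincaré inequality. Two elementary facts are used repeatedly.

**(F1)** On a set of probability $s\le1/2$, the law of the sample has density at most $C$ with respect to the Poisson process of intensity $np$. Indeed, on $m$-point configurations this density is $\mathbb P(\mathrm{Pois}(n-ns)=n-m)/\mathbb P(\mathrm{Pois}(n)=n)$.

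**(F2)** Suppose that the squares of a grid are bad with probability at most $\pi_0$, with bounded range of dependence. Squares sharing a corner count as adjacent. The probability that some connected set of $m$ squares containing a given square has at least $\zeta m$ bad squares is at most $(C\pi_0^{c\zeta})^m$. Indeed, there are at most $C^m$ choices of the set and its bad subset, and a fixed fraction of that subset is independent.

## 3. Indistinguishability

### 3.1 Integration by parts at fixed graph

Let $R\ge1$, and let $w$ be $C^1$ on the disc $\overline B(0,R)$, with $|w|\le10$ and $|\nabla w|\le10/R$. Put $\mu=(k/\pi)e^w\,dx$. We consider either the Poisson process of intensity $\mu$ or, when $\mu$ has integer mass $m$, a sample of $m$ independent points with law $\mu/m$. Points may carry independent marks. A configuration with at most $k+1$ points has the complete graph.

Let $F$ be a symmetric function of the configuration which, for each fixed graph and marks, is the restriction of a $C^1$ function of the positions. Write $\nabla F$ for this gradient, with the Euclidean norm over all points. We assume that $F$ and $\nabla F$ grow at most polynomially in the number of points. Let $F^x$ be the value of $F$ when $x$ is added (Poisson case) or replaces one point (sample case).

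For $\alpha\in\mathbb C$, the field $V(z)=\alpha z^2-\bar\alpha R^2$ is tangent to the boundary circle. Put
$$f_V=\operatorname{div}V+V\cdot\nabla w,\qquad \partial_VF=\sum_uV(u)\cdot\nabla_uF .$$

**Lemma 3.1 (Möbius integration by parts).**
$$\Bigl|\mathbb E\Bigl[F\sum_uf_V(u)+\partial_VF\Bigr]\Bigr|\le Ck^6|\alpha|R\Bigl(\|F\|_2+\|\nabla F\|_2+\sup_{|x|=R}\|F^x\|_2\Bigr).$$

A direct use of Cauchy–Schwarz would give $R^2$ in place of $R$.

*Proof.* Let $r_i(u)$ be the distance from $u$ to its $i$th neighbour, and let $s_u=r_{k+1}(u)-r_k(u)$. The graph is locally constant where all $s_u$ are positive. Set $\gamma=c_0k^{-3}$, with $c_0$ small, and give each ordered pair of distinct points the cost
$$t(u,v)=\gamma^{-1}\bigl(\bigl||u-v|-r_k(u)\bigr|+\bigl||u-v|-r_{k+1}(u)\bigr|\bigr).$$
Let $\mathcal C_t(u)$ be the component of $u$ when pairs of cost at most $t$ are joined. Define
$$b_u=\int_0^1\operatorname{centroid}\mathcal C_t(u)\,dt,\qquad \xi_u=\alpha(u-b_u)^2 .$$
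If there are at most $k+1$ points, take $b_u=u$.

Moving one point by $h$ changes every cost by at most $4h/\gamma$. The same holds for the time at which any given vertex enters $\mathcal C_t(u)$. Thus $b_u$ is a Lipschitz function of the configuration. If $\mathcal C_1(u)$ has $\nu$ points and diameter $\Delta$, then almost everywhere
$$|b_u-u|\le\Delta,\qquad|\nabla_ub_u|\le C(1+\nu\Delta/\gamma).\tag{3.1}$$

Consider the corrected field
$$\Xi_u=V(u)-\xi_u=2\alpha b_u\,u-\alpha b_u^2-\bar\alpha R^2 .$$
If $v,v'$ are the $k$th and $(k+1)$th neighbours of $u$, then $t(u,v)=t(u,v')=s_u/\gamma$. Hence $b_v$ and $b_{v'}$ are within $2Rs_u/\gamma$ of $b_u$. On $\{u,v,v'\}$, therefore, $\Xi$ differs by $O(s_u)$ from a complex-affine field, and such a field dilates all distances at the same rate. It follows that
$$|\Xi\cdot\nabla s_u|\le C_{k,R,\alpha}\,s_u\quad\text{a.e.}\tag{3.2}$$

Condition on the number of points and the marks, and let $\chi_h=\prod_u\min(1,s_u/h)$. The field $F\chi_h\,\Xi\prod_ue^{w(u)}$ is Lipschitz, so the divergence theorem applies to it. By (3.2), $\Xi\cdot\nabla\chi_h$ stays bounded and tends to zero almost everywhere as $h\to0$. In the limit, since $V$ is tangent to the circle,
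$$\mathbb E\Bigl[F\sum_uf_V(u)+\partial_VF\Bigr]=\mathbb E[FS+\xi\cdot\nabla F]-\frac k\pi\int_{|x|=R}\mathbb E[F^x\xi_x]\cdot\frac xR\,e^{w(x)}\,|dx| .\tag{3.3}$$
Here $S=\sum_u(\operatorname{div}_u\xi_u+\xi_u\cdot\nabla w(u))$, and $\xi_x$ is computed with $x$ inserted.

Appendix A proves that, for every inserted point $x$,
$$\|\xi_x\|_2\le C|\alpha|,\qquad \operatorname{Var}S\le Ck^{11}|\alpha|^2R^2 .\tag{3.4}$$
The first bound gives $\mathbb E\sum_u|\xi_u|^2\le CkR^2|\alpha|^2$. With $F=1$ in (3.3), it also gives $|\mathbb ES|\le Ck|\alpha|R$. Cauchy–Schwarz in (3.3) now concludes the proof. ∎

### 3.2 Consequences for bounded degree

*Proof of Theorem 2.2.* Dilate the disc to radius $R=\sqrt{n/k}$, so that $e^{w(z)}=\pi p_a(z/R)$, and write $a=\tanh t$. The density is transported by the flow of $V(z)=(R^2-z^2)/R$, for which $|\alpha|R=1$. The continuity equation gives $\partial_tw=-f_V$.

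By exchangeability, it suffices to consider indicators $F$ of isomorphism-invariant sets of graphs. For these, $\nabla F=0$, and Lemma 3.1 gives $|\partial_t\mathbb E_tF|\le Ck^6$. Integrate in $t$. ∎

*Proof of Theorem 2.3(1).* Pass to a subsequence on which $k_n$ is bounded, and fix $a>0$ such that the total variation distance is at most $1/2$. Consider the event that at least $(1-\eta)n$ of the values $\log\hat p_i$ lie in an interval of length $2\eta$. If $p_0$ is recovered, its probability under $p_0$ tends to one. If $p_a$ is recovered and $\eta$ is small, its probability under $p_a$ tends to zero, because $p_a$ is not constant. This is a contradiction. ∎

## 4. Recovery of distances

### 4.1 Local model and regular windows

We work at the scale of one neighbourhood. Let $\mathcal W(r)$ be the class of $w\in C^2(\mathbb R^2)$ with
$$|w|\le10^{-2},\qquad|\nabla w|\le r,\qquad|\nabla^2w|\le r^2 .$$
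Until Section 5.4, the points form a Poisson process on $\mathbb R^2$ of intensity $\mu=(k/\pi)e^w\,dx$, with $w\in\mathcal W(r)$. We name vertices by their positions, but all estimators use only the graph. Ties in the constructions are broken by the vertex order, which is given here by independent uniform marks. Put
$$\sigma=k^{-1/3},\qquad\zeta=k^{-1/10},\qquad\varepsilon=10^{-3},\qquad L_j=M^j/3 .$$

The parameters are fixed in the following order: large absolute constants $q$ and $A\gg q$; a large integer $M$; a small $\theta=\theta(M)$; and $\tau=\theta^4$. Constants $C_M$ depend on $M$ but not on $\theta$. All statements assume that $k$ is large and $r$ is small, depending only on these choices.

The quantity to be estimated is
$$d(u,v)=|u-v|\,e^{(w(u)+w(v))/4}.$$
It is Euclidean to second order. Indeed, write $\nabla w(x)\cdot z=\operatorname{Re}(\beta z)$ and set $\varphi(x+z)=e^{w(x)/2}z/(1-\beta z/4)$. When $rL$ is small, expansion gives
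$$|\varphi(u)-\varphi(v)|=d(u,v)+O(r^2L^3),\qquad u,v\in B(x,300L).\tag{4.1}$$

Let $\mathcal N(u)$ be the set of out-neighbours of $u$, and let $g(s)=|B(0,1)\cap B(s,1)|/\pi$ for $0\le s\le2$. Common neighbours give a first estimate
$$\tilde d(u,v)=g^{-1}\bigl(|\mathcal N(u)\cap\mathcal N(v)|/k\bigr).$$
Let $D$ be the shortest-path distance when orientations are ignored and each edge costs $\tilde d+\tau$.

**Lemma 4.1 (Regular windows).** For every $x$ and $L\ge1/3$ there is an event $\mathcal E(x,L)$, determined by the points in $B(x,300L)$ and of probability at least $1-(kL)^{-A}$, on which the following hold, whatever the points outside that disc.

- **(R1)** Edges with an endpoint in $B(x,200L)$ have length at most $4L$. A path of cost $t\le40L$ from $u\in B(x,100L)$ stays within $1.01t+C\tau L$ of $u$.
- **(R2)** Every convex $S\subset B(x,200L)$ contains $\mu(S)+O(\zeta kL^2)$ vertices. All but $O(\zeta kL^2)$ vertices of this disc are designated *core*. Each other vertex lies in a component without core vertices, whose cardinality and Euclidean diameter are at most $L^{1/2}$. If $L\le k^{10}$, all vertices of the disc are core.
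- **(R3)** If $rL\le\tau$ and $u\in B(x,100L)$, then $|D(u,v)-d(u,v)|\le C\tau L$ whenever $D(u,v)\le40L$, and whenever $u,v$ are core with $d(u,v)\le39L$.
- **(R4)** If $L=1/3$ and $u\in B(x,100L)$, then $u$ is incident to $O(k(\sigma+r))$ unreciprocated edges, and $\tilde d(u,v)=d(u,v)+O(\sigma+r)$ whenever $d(u,v)\le3/2$.

The proof is in Appendix B.

Approximate distances on a finite set define a *chart*. We lay down the triple with the largest area according to Heron's formula, and locate the other elements from the two linear equations given by differences of squared distances. Suppose that the data are within $e\le cL$ of the distances in a planar set of diameter $O(L)$ that contains a triangle of area of order $L^2$. The equations are then well conditioned, and the chart is within $Ce$ of a congruent copy of that set.

### 4.2 From one scale to the next

The error of $D$ is proportional to the scale. We reduce it by measuring long distances through a rigid frame of short ones.

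For $s\in[1/2,4M]$, the nodes of the *frame* are the points of the unit triangular lattice in the hexagon of radius $5M$ about $0$, together with an extra node at the real point $s$. Its bars are the lattice edges and the two segments from $s$ to $s'\pm i\sqrt3/2$, where $s'\in\mathbb Z+\frac12$ and $1\le s'-s<2$. Write $|b|$ for the length of a bar $b$.

**Lemma 4.2 (A stable frame).** There is a function $\Psi_s$ of the bar lengths which returns the distance between the nodes $0$ and $s$ for every placement close to the frame. It has $C^2$ norm at most $C_M$ within distance $1/C_M$ of $(|b|)_b$. Its gradient $\omega$ at that point satisfies
$$\Bigl(\sum_b\omega_b^2\Bigr)^{1/2}\le C\sqrt{\log M},\qquad\sum_b\omega_b|b|=s .$$

*Proof.* Let $y$ be an infinitesimal displacement of the nodes, and let $e(y)$ be the vector of bar elongations. On each triangle, the three elongations control the symmetric gradient of the affine interpolation of $y$. Korn's inequality on the hexagon is scale invariant. After subtracting a rigid motion, we may thus assume that $y_0=0$ and that $y$ has Dirichlet energy at most $C|e(y)|^2$ on the lattice.

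Effective resistances in the hexagon are $O(\log M)$, so $|y_t|\le C\sqrt{\log M}\,|e(y)|$ at every lattice node. The same bound holds at $s$, whose two bars are uniformly transversal. Hence the elongation of the pair $(0,s)$ equals $\omega\cdot e(y)$ for some $\omega$ of the stated norm. Taking $y$ to be a dilation gives the second identity.

Given lengths $\ell$, place the nodes successively, each from two bars to earlier nodes. This produces a smooth placement $y(\ell)$, which is exact when $\ell$ is realisable. Set
$$\Psi_s(\ell)=|y_s(\ell)-y_0(\ell)|+\sum_b\omega_b\bigl(\ell_b-\text{length of $b$ in }y(\ell)\bigr).$$
Its gradient at the frame is $\omega$, and its bounds are uniform in $s$ by compactness. ∎

**Definition 4.3 (Distance estimates).** The estimate $d_j(u,v)$ is defined when $D(u,v)\le3L_j$, and is always clipped to the interval $D(u,v)\pm\theta L_j$. Start from $d_0=\tilde d$. If $D(u,v)\le L_j$, put $d_{j+1}(u,v)=d_j(u,v)$. Otherwise:

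1. Use $D$ to form a chart $z$ of the $D$-ball of radius $8L_{j+1}$ about $u$, with $z_u=0$ and $z_v>0$. Round $z_v/L_j$ to a multiple $s$ of $\theta$.
2. Assign $u$ to the node $0$ and $v$ to the node $s$. To each other node $t$, assign a vertex $a$ with $|z_a-tL_j|\le\theta L_j$.
3. Measure the bars with $d_j$, and let $d_{j+1}(u,v)$ be the average of $L_j\Psi_s(d_j/L_j)$ over all assignments.

If a step is undefined, return $D(u,v)$.

By induction, $d_j(u,\cdot)$ uses only the $D$-ball of radius $20L_j$ about $u$ and two further steps in the graph. By (R1), it is determined by the points of a regular window of scale $L_j$ around $u$.

### 4.3 Accuracy of the estimates

Set
$$\delta_j=L_j^{\varepsilon}\bigl(k^{-1/4}L_j^{-1}+r^{1/2}\bigr)+(rL_j)^2 .$$

**Proposition 4.4 (Distances at every scale).** If $rL_j$ is small, there is a deterministic $\lambda=1+O(\sigma)$ such that, for each $x$, with probability at least $1-(kL_j)^{-1000}$,
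$$|d_j(u,v)-\lambda\,d(u,v)|\le C_M\delta_jL_j$$
for all $u\in B(x,50L_j)$ and all $v$ with $D(u,v)\le3L_j$.

*Proof.* **Linearisation.** Write $L=L_j$ and work on $\mathcal E(x,L_{j+1})$, with $u\in B(x,50L_{j+1})$ and $L<D(u,v)\le3L_{j+1}$. Let $\lambda=1+O(\sigma)$, and let $E_b$ be the value of $d_j-\lambda d$ on the bar $b$.

The vertex $u$ is core. By (R2), (R3) and (4.1), the chart is within $C_M\tau L$ of a congruent copy of $\varphi$. For every assignment, the points $\lambda\varphi(a)/L$ are therefore within $C\theta$ of a copy of the frame. Clipping gives $|E_b|\le C\theta L$. Expanding $\Psi_s$ at the bar lengths of this placement, we obtain
$$L\Psi_s(d_j/L)-\lambda d(u,v)=\sum_b\bigl(\omega_b+O(C_M\theta)\bigr)E_b+O(C_Mr^2L^3).\tag{4.2}$$
The final clipping does not increase the error, since its interval contains $\lambda d(u,v)$.

**Constant intensity.** By dilation, take $w=0$ and $r=0$. We choose factors $\lambda_j$ recursively, starting from $\lambda_0=1$. Put $E_j(u,v)=d_j(u,v)-\lambda_j|u-v|$ if $D(u,v)\le3L_j$ and $|u-v|\le4L_j$, and $E_j(u,v)=0$ otherwise. Define
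$$e_j^q=\sup_{S,S'}\ (k\theta^6L_j^2)^{-2}\,\mathbb E\sum_{u\in S,\,v\in S'}|E_j(u,v)|^q,$$
where $S,S'$ range over discs of radius $\theta^3L_j$. Since $|E_j|\le CL_j$ and $A\gg q$, irregular windows contribute at most $1/k$ to each normalised norm below. In particular, (R4) gives $e_0\le C\sigma$. If two sets $S,S'$ in a regular window are covered by $\nu$ and $\nu'$ such discs, Hölder's inequality and (R2) give, on that event,
$$\Bigl\|\sum_{S\times S'}|E_j|\Bigr\|_q\le C\nu\nu'(k\theta^6L^2)^2e_j.\tag{4.3}$$

Fix two discs of radius $\theta^3L_{j+1}$, with centres $x$ and $y$, over which $u$ and $v$ range. Lay the lattice with spacing $L$ at $x$, directed towards $y$. Let $S_t$ be the disc of radius $\theta L$ about the node $t$. For a bar $b=(t,t')$ not incident to $0$ or $s$, put
$$\bar E_b=(k\theta^2L^2)^{-2}\sum_{S_t\times S_{t'}}E_j .$$
By Euclidean invariance these variables have a common mean $g_j=O(e_j)$, which does not depend on $x,y$. After multiplication by the indicators of regular windows of scale $L$, they split into $C$ classes of independent variables. The Marcinkiewicz–Zygmund inequality thus gives, for each fixed $s$,
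$$\Bigl\|\sum_b\omega_b(\bar E_b-g_j)\Bigr\|_q\le C\sqrt{\log M}\,(e_j+1/k).\tag{4.4}$$

On $\mathcal E(x,L_{j+1})$, the parameter $s$ takes one of two deterministic values. Up to reflection of the frame, the vertices eligible for $t$ are the core vertices of $S_t$, modified within an annulus of width $C_M\theta^3L$. Non-core vertices have $E_j=0$ on the bars. By (4.3), the average of $E_b$ over assignments differs from $\bar E_b$ by at most a variable of norm $C_M\theta^2e_j$, uniformly in $u,v$. Likewise, the average of $|E_b|$ is bounded by a variable of norm $Ce_j$.

For the eight bars incident to $0$ or $s$, apply Jensen's inequality to the average and then sum over $u,v$. Each has normalised norm at most $Ce_j$. The pairs with $D(u,v)\le L$ satisfy the same bound.

Set $\lambda_{j+1}=\lambda_j+g_j/L$. This absorbs the common mean, because $\sum_b\omega_b|b|=s=|u-v|/L+O(\theta)$. Thus (4.2) and (4.4) yield
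$$e_{j+1}\le\bigl(C\sqrt{\log M}+C_M\theta\bigr)(e_j+1/k).$$
For large $M$ and small $\theta$, we get $e_j\le C\sigma M^{j\varepsilon/2}$, and $|\lambda_j-1|\le C\sum_i e_i/L_i\le C\sigma$. Since $q$ is large, Markov's inequality bounds all errors in $B(x,50L_j)$ by $k^{-1/4}L_j^\varepsilon$, outside an event of probability $(kL_j)^{-10^5}$.

**General intensity.** Suppose first that $k^{1/2}rL_j^2\le1$. On $B(x,300L_j)$, the likelihood ratio of $w$ to the constant $w(x)$ has second moment at most $\exp(Ckr^2L_j^4)\le C$. The two versions of $d$ differ there by $O(rL_j^2)=O(k^{-1/2})$. By Cauchy–Schwarz, the errors are at most $Ck^{-1/4}L_j^\varepsilon$, except with probability $(kL_j)^{-10^4}$.

Otherwise, let $i$ be the last index with $k^{1/2}rL_i^2\le1$. If there is none, take $i=0$ and use (R4). In both cases $L_i\ge M^{-1}k^{-1/4}r^{-1/2}$. Hence the errors at level $i$ are at most $C_Mr^{1/2}L_i^{1+\varepsilon}$, with failure probability at most $(k/r)^{-5000}$ per window.

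A union bound over $O(r^{-2})$ windows gives this estimate throughout $B(x,70L_j)$, together with regularity at all levels from $i$ to $j$. Keep $\lambda=\lambda_i$ from then on. Since $\sum_b|\omega_b|\le CM\sqrt{\log M}$, the step from level $l$ to level $l+1$ in (4.2) multiplies the maximal error by at most $M^{1+\varepsilon}$ and adds $C_Mr^2L_l^3$. The final error is at most $C_M(r^{1/2}L_j^{1+\varepsilon}+r^2L_j^3)$. ∎

We write $\mathcal G_j(x)$ for the intersection of this event with $\mathcal E(x,L_j)$.

## 5. Recovery of the density

### 5.1 Smoothing the edge flow

Fix a smooth radial function $K\ge0$, supported in the unit disc, with $K(0)>0$. Let $\mathbf m$ be the vector of monomials of degree at most four. For a vertex $u$ and $L=L_j$, use $d_j$ to form a chart $z$ of the $D$-ball of radius $3L/2$, with $z_u=0$. The weights of local polynomial regression in this chart are
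$$P_j(u,a)=\frac{K(z_a/L)}{kL^2}\,\mathbf m(0)^{\mathsf T}H^{-1}\mathbf m(z_a/L),\qquad H=\frac1{kL^2}\sum_a(K\mathbf m\mathbf m^{\mathsf T})(z_a/L).$$
Let $H_\infty=\pi^{-1}\int K\mathbf m\mathbf m^{\mathsf T}$. We set $P_j(u,\cdot)=0$ unless the chart exists and $\|H-H_\infty\|$ is at most half the least eigenvalue of $H_\infty$. Thus $\sum_a|P_j(u,a)|\le C$ always. A nonzero row reproduces polynomials of degree four in $z$, and requires at least $ckL^2$ vertices in the component of $u$.

On $\mathcal G_j(x)$, let $u\in B(x,40L)$ be core. Its chart is within $C_M\delta_jL$ of a similar copy of $\varphi$, with ratio $\lambda$. By (R2), $H=H_\infty+O(\tau)$. For core $a$, it follows that
$$kL^2P_j(u,a)=K_*\bigl(e^{w(x)/2}(a-u)/L\bigr)+O(\tau)\mathbf 1_{\{|a-u|\le2L\}},\tag{5.1}$$
where $K_*=K\,\mathbf m(0)^{\mathsf T}H_\infty^{-1}\mathbf m$ is smooth and radial. Taylor expansion of $f\circ\varphi^{-1}$ also gives
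$$|P_jf(u)-f(u)|\le C_M\delta_jL\|\nabla f\|+CL^5\sum_{i=1}^5r^{5-i}\|\nabla^if\|,\tag{5.2}$$
with supremum norms over $B(u,3L)$.

Define antisymmetric matrices by
$$A_0(u,v)=(\pi/k)^2\bigl(\mathbf 1_{\{u\to v\}}-\mathbf 1_{\{v\to u\}}\bigr),\qquad A_{j+1}=P_j^{\mathsf T}A_jP_j .$$
By induction, $A_j(u,v)=0$ unless $D(u,v)\le7L_j$. On $\mathcal E(x,L_j)$, the matrix $A_j$ vanishes on non-core components, since they are too small to support a nonzero row of $P_{j-1}$.

A *test function at scale $R$* is an antisymmetric $\Phi(y,y')$, supported in some $B(x,40R)^2$, with $|\nabla^i\Phi|\le R^{-i}$ for $0\le i\le5$. Put $\dot\Phi(y)=\nabla_2\Phi(y,y)$ and
$$T_j(\Phi)=\sum_{u,v}A_j(u,v)\Phi(u,v),\qquad I(\Phi)=\frac\pi2\int\nabla w\cdot\dot\Phi,\qquad U_j(x)=\sum_{u\in B(x,L_j)}\sum_v|A_j(u,v)| .$$
The signal $I(\Phi)$ is $O(rR)$. Our aim is to show that $T_j(\Phi)$ stays close to it.

### 5.2 Local statistics and the initial signal

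Call a statistic $Z$ *local at $(x,L)$* if two conditions hold for every $\Lambda\ge L$. First, on $\mathcal E(x,\Lambda)$ it does not depend on the points outside $B(x,300\Lambda)$. Second, $|Z|\le C_M(1+\Lambda+N)^{20}$ for any configuration of $N$ points in the closure of that disc. All block sums below are local, by (R1) and the bound on the rows of the $P_j$.

Let $Z^\Lambda$ be the value of $Z$ on the configuration restricted to $B(x,300\Lambda)$. Telescoping over dyadic $\Lambda$ and using Hölder's inequality, we obtain
$$\|Z-Z^\Lambda\|_2+\|Z\mathbf 1_{\mathcal B}\|_2\le(k\Lambda)^{-10}\quad\text{if }\ \mathbb P(\mathcal B)\le C(k\Lambda)^{-1000}.\tag{5.3}$$
Restrictions to disjoint discs are independent. For statistics $Z_x$ that are local at $\nu$ distinct points of $L\mathbb Z^2$, the same telescoping therefore gives
$$\Bigl\|\sum_x(Z_x-\mathbb EZ_x)\Bigr\|_2\le C\sqrt\nu\,\bigl(\max_x\|Z_x\|_2+(kL)^{-10}\bigr).\tag{5.4}$$

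**Lemma 5.1 (Initial signal).** We have $\|U_0(x)\|_2\le C(\sigma+r)$. For a test function at scale $R\in[1/3,1/r]$,
$$\|T_0(\Phi)-I(\Phi)\|_2\le C(\sigma+r).$$

*Proof.* The first bound follows from (R4) and (5.3). Since $|\Phi(u,v)|\le|u-v|/R$, applying (5.4) to $O(R^2)$ blocks bounds the fluctuation of $T_0(\Phi)$ by $C(\sigma+r)$.

For the mean, let $\Gamma$ have the Gamma law with shape $k$ and scale one, and define $t(y)$ by $\mu(B(y,t(y)))=\Gamma$. The Mecke formula gives
$$\mathbb ET_0(\Phi)=\mathbb E\iint e^{w(y)+w(y')}\bigl(\mathbf 1_{\{|y-y'|<t(y)\}}-\mathbf 1_{\{|y-y'|<t(y')\}}\bigr)\Phi(y,y')\,dy\,dy' .$$
Here $t\asymp\sqrt{\Gamma/k}$ has bounded moments of all orders, so the event $rt>c$ contributes $O(r)$. Off this event,
$$t^2e^w=(\Gamma/k)(1+O(rt)),\qquad\nabla t=-\tfrac t2\nabla w+O(r^2t^2).$$
On the ray from $y$ in a unit direction $e$, the two indicators switch at distances $t$ and $t-\frac12t^2e\cdot\nabla w+O(r^2t^3)$. Also, $\Phi(y,y+se)=se\cdot\dot\Phi(y)+O(s^2/R^2)$. Integration in polar coordinates gives
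$$\mathbb ET_0(\Phi)=\mathbb E(\Gamma/k)^2\,I(\Phi)+O(r+r^2R).$$
Finally, $\mathbb E(\Gamma/k)^2=1+1/k$. ∎

### 5.3 Propagation over all scales

Put
$$b_j=M^3(\sigma+rL_j),\qquad m_j=\min\bigl\{(rL_j)^{-1},\ k^{1/2}L_j,\ k^7+k^{1/2}rL_j^2\bigr\}.$$

**Lemma 5.2 (Error at one scale).** Suppose that $\|U_j(x)\|_2\le b_j$ for all $x$ and all $w\in\mathcal W(r)$. If $\Phi$ is a test function at scale $R\ge L_j$ and $rR$ is small, then
$$\|T_{j+1}(\Phi)-T_j(\Phi)\|_2\le b_j\bigl[C(L_j/R)^3+C_M\delta_j+C_M\,rR\,\delta_jm_j\bigr].$$

*Proof.* Write $L=L_j$ and $Q=P_j\otimes P_j-\mathrm{Id}$, so that the difference equals $\sum_{u,v} A_j(u,v)\,Q\Phi(u,v)$. In the terms with first index $u$, split
$$\Phi(y,y')=\dot\Phi(u)\cdot(y'-y)+\Phi_u(y,y').$$
Let $(\chi_x)_{x\in L\mathbb Z^2}$ be a smooth partition of unity, with $\chi_x$ supported in $B(x,L)$ and $|\nabla\chi_x|\le C/L$. We use it to group the vertices $u$ into blocks.

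**The remainder.** By antisymmetry, $|\Phi_u(y,y')|\le C(|y-u|^2+|y'-u|^2)/R^2$. On $\mathcal G_j(x)$, apply (5.2) in each variable. The block at $x$ contributes at most
$$U_j(x)\bigl(C_M\delta_jL^2/R^2+CL^5/R^5\bigr).$$
Off $\mathcal G_j(x)$, (5.3) bounds its norm by $R^{-2}(kL)^{-10}$. A block at distance $t\ge CR$ from the support contributes only off $\mathcal E(x,ct)$, so its norm is at most $CR^{-2}(kt)^{-10}$. Summation over the blocks gives the first two terms of the bound.

**The linear part.** This part equals $R^{-1}\sum_xZ_x$, with $O(R^2/L^2)$ nonzero terms, where
$$Z_x=\sum_u\chi_x(u)\,R\dot\Phi(u)\cdot Y(u),\qquad Y(u)=\sum_vA_j(u,v)\,Q[y'-y](u,v).$$
Put $N=b_j\delta_jL$, so that $N\ge b_j/k$ and $N\ge1/k$. By (5.2) and (5.3), $\|Z_x\|_2\le C_MN$. Thus (5.4) bounds the fluctuation of the linear part by $C_Mb_j\delta_j$. It remains to prove
$$|\mathbb EZ_x|\le C_MN\min\bigl\{1,\ k^{1/2}rL^2,\ k^7rL+k^{1/2}r^2L^3\bigr\}=C_MN\,rL\,m_j.\tag{5.5}$$

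The first bound is immediate. For the others, interpolate by $w_t=w(x)+t(w-w(x))\in\mathcal W(r)$. At $t=0$, the intensity of the vector measure $\sum_uY(u)\delta_u$ is invariant under translations and rotations. It therefore vanishes, and $\mathbb E_0Z_x=0$.

For a function $F$ of the points in $B(x,300\Lambda)$, we have $\partial_t\mathbb E_tF=\mathbb E_t[FS_\Lambda]$. Here $S_\Lambda$ is the centred sum of $w-w(x)$ over these points, and $\|S_\Lambda\|_2\le Ck^{1/2}r\Lambda^2$. Applying this to the dyadic differences $Z_x^{2\Lambda}-Z_x^\Lambda$ gives
$$\mathbb E_1Z_x=\int_0^1\mathbb E_t[FS_L]\,dt+O\bigl(r(kL)^{-8}\bigr),\qquad F=Z_x^L .$$
Cauchy–Schwarz now gives the second bound in (5.5).

For the third, take $x$ as the origin and apply Lemma 3.1 in the disc of radius $300L$, with intensity given by $w_t$. Choose $\alpha=O(r)$ so that $\operatorname{div}V(z)=\nabla w(0)\cdot z$. Tangency gives $\int f_Ve^{w_t}=0$, and $w-w(0)-f_V=O(r^2L^2)$. Hence
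$$\Bigl\|S_L-\sum_uf_V(u)\Bigr\|_2\le Ck^{1/2}r^2L^3 .$$

On $\mathcal G_j(x)$, inserting a boundary point does not change $F$. At fixed graph, $Y(u)$ is linear in the positions, so $|\nabla F|\le CU_j(x)$ and
$$\partial_VY(u)=\sum_vA_j(u,v)\,Q[V(y')-V(y)](u,v).$$
The field $V$ is quadratic, with $|V|\le CrL^2$ and $|\nabla V|\le CrL$. Thus (5.2) gives
$$|\partial_VF|\le C_M\,rL\cdot\delta_jL\,U_j(x).$$
Off $\mathcal G_j(x)$, the quantities $F$, $F^y$, $\nabla F$ and $\partial_VF/r$ are polynomially bounded, and contribute at most $(kL)^{-10}$ in norm. Lemma 3.1 therefore gives
$$\Bigl|\mathbb E_t\Bigl[F\sum_uf_V(u)\Bigr]\Bigr|\le C_Mk^7rL\,N .$$
This proves (5.5). ∎

The third term in $m_j$ is essential. Without it, each of about $\log n$ scales would contribute a bias of at least a fixed negative power of $k$ to our bound.

**Proposition 5.3 (Summable losses).** Let $L_j\le R$, with $rR$ small, and put $\kappa=k^{-1/20}+r^{1/3}+rR$. Then $\|U_j(x)\|_2\le b_j$, and every test function at scale $R$ satisfies
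$$\|T_j(\Phi)-I(\Phi)\|_2\le C(\sigma+r)+(\sigma+rR)\bigl(C(L_j/R)^3+C_M\kappa\bigr).\tag{5.6}$$

*Proof.* We first check that, summing over $L_i\le R$,
$$\sum_i\delta_i\le C_M\kappa,\qquad\sum_i(\sigma+rL_i)\,\delta_im_i\le C_M\kappa .\tag{5.7}$$
The first sum consists of geometric series. Since $rL_im_i\le1$, the second reduces to the sum of $\sigma L_i^\varepsilon y_i$, where $y_i=(k^{-1/4}L_i^{-1}+r^{1/2})m_i$.

We always have $m_i\le k^{1/2}L_i$ and $m_i\le k^{1/4}r^{-1/2}$, so $y_i\le2k^{1/4}$. The scales $L_i\le k^{30}$ thus contribute at most $C_Mk^{-1/12+30\varepsilon}\le C_Mk^{-1/20}$. For $L=L_i>k^{30}$, use $r\le1/L$ and
$$\min\{(rL)^{-1},rL^2\}\le\min\{L^{1/2},r^{-1/2}L^{-1/4}\}.$$
These give $y_i\le2k^7L^{-1/2}+2k^{1/2}L^{-1/4}\le4L^{-1/5}$. The remaining scales contribute $O(\sigma)$, which proves (5.7).

We now argue by induction, starting from Lemma 5.1. The bounds on $U_i$ for $i<j$ imply (5.6), by Lemmas 5.1 and 5.2 and (5.7). It remains to deduce the bound on $U_{j+1}$. Taking $R=L=L_j$ in (5.6) gives $\|T_j(\Phi)\|_2\le C(\sigma+rL)$.

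On $\mathcal G_j(x)$, for $a\in B(x,L)$, formula (5.1) gives
$$(kL^2)^2|A_{j+1}(a,a')|\le|T_j(\Phi_{a,a'})|+C\tau\sum_{u\in B(x,3L)}\sum_v|A_j(u,v)| ,$$
where $\Phi_{a,a'}$ is the antisymmetrised product of the two kernels $K_*$. Only $a'\in B(x,12L)$ occur, so there are $O((kL^2)^2)$ pairs.

The derivatives of $\Phi_{a,a'}$ with respect to $(a,a')/L$ are bounded multiples of test functions. Sobolev embedding in these four parameters therefore gives $\|\sup_{a,a'}|T_j(\Phi_{a,a'})|\|_2\le C(\sigma+rL)$. Cover a disc of radius $L_{j+1}$ by $CM^2$ discs of radius $L$, and use (5.3) off the good events. We obtain
$$\|U_{j+1}\|_2\le CM^2(1+\tau M^3)(\sigma+rL)\le b_{j+1},$$
since $M$ is large and $\tau$ is small. ∎

### 5.4 The estimator

We return to the sample of Section 2. Put
$$h=\sqrt{k/n},\qquad\rho=k^{-1/6}+h^{1/2}.$$
Let $R=L_J$ be the first scale with $Rh\ge\rho$. Let $j$ be the last index with $L_j\le R/\log(1/\rho)$. Since $\rho\to0$ and $R\ge1/\rho$, these are defined for large $n$.

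**Definition 5.4 (Density estimator).** For each vertex $u$, let $\mathcal B(u)$ be its $D$-ball of radius $3R/2$, and let $z$ be the chart used in $P_J(u,\cdot)$.

1. Estimate the gradient by
$$\hat g_u=\frac{2}{\pi R^2\int K^2}\sum_{a,a'\in\mathcal B(u)}A_j(a,a')\,K(z_a/R)\,K(z_{a'}/R)\,(z_{a'}-z_a).$$
2. For $v\in\mathcal B(u)$, let $\Delta(u,v)$ be $\hat g_u\cdot z_v$, clipped to $[-\sqrt\rho,\sqrt\rho]$. If $P_J(u,\cdot)=0$, put $\Delta(u,v)=0$.
3. Return $\hat p=e^{\hat f}$, where $\hat f$ minimises
$$\mathcal H(f)=\sum_u\frac1{|\mathcal B(u)|}\sum_{v\in\mathcal B(u)}|f(v)-f(u)-\Delta(u,v)| .$$

*Proof of Theorem 2.3(2).* Constants may now depend on $\Omega$, $p$, $M$ and $\theta$. We first show that $\mathcal H(\log p)=o_{\mathbb P}(n\rho)$.

**Interior vertices.** Let $x_0$ be at distance at least $C\rho$ from $\partial\Omega$. Take it as the origin, with unit length $h/\sqrt{\pi p(x_0)}$. On $B(0,300R)$, the intensity $np$ becomes $(k/\pi)e^w$, with $w(0)=0$. Extending $\log p$ and composing with a smooth truncation, we may take $w\in\mathcal W(r)$ with $r=Ch$. Then
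$$rR\asymp\rho,\qquad\sigma+r\le C\rho^2,\qquad\kappa\to0,\qquad\delta_J\le C\rho^{1/2}.$$

On $\mathcal G_J(0)$, each core $u\in B(0,R)$ has $z_a=O_u(a-u)+O(\rho^{1/2}R)$ for an orthogonal matrix $O_u$. Replacing $z_a$ by $O_u(a-u)$ changes $R\hat g_u$ by at most
$$C\rho^{1/2}\sum_{a\in B(0,3R)}\sum_{a'}|A_j(a,a')| .$$
By Proposition 5.3, this has norm $O(\rho^{3/2}\log^2(1/\rho))$. After the replacement, the coordinates of $R\,O_u^{-1}\hat g_u$ are bounded multiples of $T_j(\Phi)$, for test functions depending smoothly on $u/R$. The corresponding values of $I(\Phi)$ are the coordinates of $R\nabla w(0)+O(\rho^2)$. By (5.6) and Sobolev embedding in $u/R$,
$$\Bigl\|\mathbf 1_{\mathcal G_J(0)}\max_{u,\ v\in\mathcal B(u)}|\Delta(u,v)-w(v)+w(u)|\Bigr\|_2=o(\rho),$$
uniformly in $x_0$. This includes non-core $u\in B(0,R)$, for which $\Delta=0$ and $|w(v)-w(u)|\le rR^{1/2}$.

These variables are determined by the window, so (F1) transfers the estimate to the sample. We cover the interior by $O(\rho^{-2})$ such discs of radius $R$. With probability tending to one, all their events $\mathcal G_J$ hold, and each disc then contains $O(n\rho^2)$ vertices. The interior thus contributes $o_{\mathbb P}(n\rho)$ to $\mathcal H(\log p)$.

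**Boundary vertices.** In the original coordinates, take a grid of side $\ell h$, with $\ell$ a large constant. Call a square bad if some $y\in\Omega$ within $2\ell h$ of it has at most $k$ points in $B(y,\ell h)$. By convexity, an edge longer than $\ell h$ meets only bad squares. Under the Poisson law, a square is bad with probability at most $Ce^{-c\ell^2k}$.

By (F2), every connected set of at least $R$ squares meeting $\Omega$ is at most half bad, except with probability $Cne^{-kR}$. Since $kR\ge n^{1/4}$, this probability still tends to zero after conditioning on $n$ points. A path of cost at most $3R/2$ has $O(R)$ edges, so it meets $O(R)$ good squares, and hence $O(R)$ squares in all. Every $\mathcal B(u)$ therefore has diameter $O(\rho)$. The $O_{\mathbb P}(n\rho)$ vertices within $C\rho$ of the boundary each contribute $O(\sqrt\rho)$. This proves $\mathcal H(\log p)=o_{\mathbb P}(n\rho)$.

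**Integration.** Put $f=\hat f-\log p$. Minimality and the triangle inequality give
$$\sum_u\frac1{|\mathcal B(u)|}\sum_{v\in\mathcal B(u)}|f(v)-f(u)|=o_{\mathbb P}(n\rho).$$
Fix an open convex $\Omega'$ with closure in $\Omega$, and cover it by grid squares $S$ of side $c\rho$. On the good events, the core vertices are exactly those whose components have more than $R^{1/2}$ vertices. Each square contains of order $n\rho^2$ of them, and only a vanishing fraction of other vertices. For small $c$ and core $u\in S$, the ball $\mathcal B(u)$ has $O(n\rho^2)$ vertices and contains all core vertices of $S$ and of the adjacent squares.

Let $f_S$ be the mean of $f$ over the core vertices of $S$. It follows that
$$\frac1n\sum_S\sum_{u\in S\text{ core}}|f(u)-f_S|=o_{\mathbb P}(\rho),\qquad\rho\sum_{S\sim S'}|f_S-f_{S'}|=o_{\mathbb P}(1).$$
The second sum controls the total variation of the step function $(f_S)$. By the Poincaré inequality for functions of bounded variation, this function is within $o_{\mathbb P}(1)$ of a constant in $L^1(\Omega')$. Thus $f$ is within $o_{\mathbb P}(1)$ of that constant at all but $o_{\mathbb P}(n)$ vertices of $\Omega'$. Letting $\Omega'$ increase to $\Omega$ completes the proof. ∎

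**Remark 5.5 (Scope).** The negative results also hold for the symmetrised and mutual nearest-neighbour graphs, which are functions of $G_n$. The positive result uses the orientations. We have not optimised the exponent $6$, and the constants in the estimator are far too large for practical use.

## Appendix A. Proof of the fluctuation bounds (3.4)

Let $\eta$ be the Poisson configuration, or the sample with one point removed, and let $x$ be the inserted point. Take a grid of side $\ell$, a large absolute constant. Call a square bad if either of the following holds:

- some $y\in\overline B(0,R)$ within $3\ell$ of it has at most $k+1$ points of $\eta$ in $B(y,\ell)$;
- three distinct points $u,v,v'$ of $\eta$ within $5\ell$ of it satisfy $\bigl||u-v|-|u-v'|\bigr|\le\gamma$.

Under the Poisson law, badness has bounded range of dependence. For $R\ge\ell$, its probability is at most $Ce^{-c\ell^2k}+C_\ell k^3\gamma$. We make this small by choosing first $\ell$ and then $c_0$.

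Let $W$ be the union of $\overline B(x,3\ell)$ and the bad clusters meeting it, and let $\Delta$ be its diameter. By (F2), $\Delta$ has an exponential tail with absolute constants. This is trivial for bounded $R$, since $\Delta\le CR$. For the sample, (F1) transfers the tail bound up to distance $cR$, which suffices for the same reason. Consequently, the number $\nu$ of points in $W$ satisfies $\|\nu\|_8\le Ck$.

Suppose that $r_{k+1}(u)>\ell$, in $\eta$ or in $\eta\cup\{x\}$. The open disc $B(u,r_{k+1}(u))$ has at most $k+1$ points. Moving towards $u$ shows that every square meeting $\overline B(u,r_{k+1}(u)+\gamma)\cap\overline B(0,R)$ is bad.

A pair $(u,v)$ of cost at most one has $s_u\le\gamma$ and $|u-v|\le r_{k+1}(u)+\gamma$. In either configuration, its segment therefore meets only bad squares or lies within $3\ell$ of $x$. Similarly, if inserting $x$ changes $r_k(u)$ or $r_{k+1}(u)$, then $u\in W$. Thus every cluster $\mathcal C_1$ meeting $W$ is contained in $W$, and the terms of $S$ outside $W$ are unchanged by the insertion. By (3.1), almost surely,
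$$|\xi_x|\le|\alpha|\Delta^2,\qquad|S(\eta\cup\{x\})-S(\eta)|\le C|\alpha|\Delta^2(1+\nu)^2/\gamma .$$
The last expression has $L^2$ norm at most $C|\alpha|k^5$. The mass of $\mu$ is $O(kR^2)$, so the Poisson Poincaré inequality, or the Efron–Stein inequality for the sample, gives (3.4). ∎

## Appendix B. Construction of regular windows (Lemma 4.1)

**Good squares.** Take a grid of side $2$. Call a square good if every intersection of two discs lying within distance $10$ of it contains a number of points within $k^{2/3}$ of its mean. Bernstein's inequality and a net of polynomial size show that a square is bad with probability at most $\exp(-k^{1/4})$.

Within distance $3$ of a good square, we have $r_k(u)=e^{-w(u)/2}+O(\sigma+r)$. For $d(u,v)\le3/2$, we also have $|\mathcal N(u)\cap\mathcal N(v)|/k=g(d(u,v))+O(\sigma+r)$. Since $g'$ is bounded away from zero on $[0,1.9]$, the conclusions of (R4) hold there.

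An edge $u\to v$ meeting a good square has length at most $1.1$. Otherwise $B(u,|u-v|)$ would contain a nearby disc of radius $1.1$, and hence more than $k$ points. The cost of such an edge lies in $[d(u,v),d(u,v)+2\tau]$. Along a curve in good squares, we can choose vertices within $\tau$ of points spaced at most $1/2$ apart, and consecutive vertices are adjacent.

**The event.** Let $\mathcal E(x,L)$ require the following within $B(x,250L)$.

1. Every union of cells of a grid of mesh $\zeta$ contains a number of points within $\zeta kL^2$ of its mean.
2. If $L\le k^{10}$, every square is good.
3. If $L>k^{10}$, every connected set of $m\ge L^{1/10}$ squares has at most $\zeta m$ bad squares, and every disc of radius $10L^{1/10}$ has at most $L^{1/2}$ points.

The first condition fails with probability at most $\exp(CL^2\zeta^{-2}-c\zeta^2kL^2)$. A union bound handles the second. The third follows from (F2) and Poisson tails. This gives the stated probability, and condition 1 gives the counts in convex sets. On $\mathcal E(x,L)$, bad clusters have diameter $O(L^{1/10})$, which gives the bound on edge lengths.

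**Lower bound on costs.** A path of cost $t\le40L$, stopped on leaving $B(x,150L)$, has $O(L/\tau)$ edges. It therefore meets $O(L/\tau)$ good squares. By conditions 2 and 3, it meets $O(\zeta L/\tau)=O(\tau L)$ bad ones. Project the path onto the line through its endpoints. Its displacement is at most $e^{-\min w/2}t+C\tau L$, with the minimum taken over the window. This proves (R1) and the lower bound in (R3).

**Core vertices and upper bound.** Fill in the holes of the bad clusters. A vertex is non-core if its component lies inside a filled cluster. Such components have the size and diameter required in (R2), and their $D$-diameter is at most $3L^{1/2}\le\tau L$.

The squares along any segment, together with the bad clusters it meets, form a connected set. By condition 3, these clusters contain $O(\zeta L)$ squares in all. Applying this to the rows of the grid shows that the filled clusters have total area $O(\zeta L^2)$. Condition 1 then completes the proof of (R2).

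A core vertex leaves its maximal filled cluster in at most $L^{1/2}$ steps, at cost $O(\tau L)$. Join two vertices outside the filled clusters by a segment. By Timár's theorem [12], the squares adjacent to a finite cluster and visible from infinity are connected through their sides. These squares are good, so we can follow them around each cluster met by the segment. The detours have total length $O(\zeta L)$. For core vertices this gives $D(u,v)\le e^{\max w/2}|u-v|+C\tau L$, which completes the proof of (R3). ∎
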